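\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dF}{\mathbb{F}}
\newcommand{\dK}{\mathbb{K}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title{A Short Proof of the Rank Formula for\\ Linear Matroids of Gain Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gain graph carries an element of a group on each of its oriented edges.
From a gain graph and a $d$-dimensional representation of the group,
Tanigawa constructed a linear matroid that generalizes the union of $d$ Dowling geometries,
and he determined its rank function.

We prove this theorem in about a page, for every group and every field,
using only elementary linear algebra.
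The proof examines the solutions of the associated linear equations.
When every equation is redundant, a solution is transported along walks by the gains,
so the solutions can be counted at one vertex of each component.
We use no switching, no frame matroids and no submodularity, and we quote no min-max theorem.
The argument requires less than algebraic independence,
and for this reason it also covers the representation by decomposable $k$-vectors
that arises from symmetric body-bar frameworks.
\end{abstract}

\section{Introduction}

For a group $\Gamma$, a {\em $\Gamma$-gain graph} is a directed graph in which every edge
has a label in $\Gamma$, the inverse label being read when the edge is crossed backwards.
Zaslavsky~\cite{Zas} associated two matroids with such a graph,
the frame matroid and the lift matroid.
The geometries of Dowling~\cite{Dow} are frame matroids,
and a frame matroid has a natural linear representation when the labels are nonzero scalars.

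Tanigawa~\cite{Tan} replaced the scalars by the matrices of a representation
$\rho\colon\Gamma\to GL(\dF^d)$ and obtained a linear matroid $\mathbf{D}_\rho(G,\psi)$.
The main theorems of that paper \cite[Theorems~5.3 and~5.4]{Tan}
express the ranks in this matroid, and in the polymatroid underlying it,
through a count $f_\rho$ of vertices, components and gains of closed walks.
Our purpose is to give a short self-contained proof of both.
They appear below as Theorems~\ref{thm:poly} and~\ref{thm:rank}.

The proof in~\cite{Tan} works with the span of the representing vectors.
It normalizes the gains on a spanning tree by switching and checks that
switching preserves dimensions (Propositions~2.1--2.4 and Lemma~5.2 there).
It finds the span of the tree from the canonical representation of frame matroids (Lemma~5.1),
and computes the quotient by this span.
It then quotes a min-max theorem of Lov\'asz (Theorem~3.1).
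That $f_\rho$ is submodular is obtained from a separate case analysis (Theorem~4.1).

We work with the annihilator of the span, and invoke none of these results.
An edge $e$ from $i$ to $j$ with gain $\psi(e)$ imposes one equation
\[
 \bigl(m(j)-m(i)\rho(\psi(e))\bigr)\,\alpha_e=0
\]
on unknown row vectors $m(v)$, where $\alpha_e$ is a generic column vector.
If this equation follows from the others, then the solution space does not depend on $\alpha_e$,
and so the expression in parentheses must vanish.
If it vanishes for every edge, then $m$ is determined by its value at one vertex
of each component, and counting the possible values gives $f_\rho$.
The submodularity of $f_\rho$ is a by-product.

\subsection{Rigidity theory and earlier work}

The matroid $\mathbf{D}_\rho(G,\psi)$ was introduced for the study of symmetric frameworks.
In particular, it leads to a symmetric version \cite[Theorem~7.2]{Tan}
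of the theorem of Tay~\cite{Tay} on rigid bodies joined by bars.
Later, Schulze and Tanigawa~\cite{ST} used signed-graphic matroids to characterize
infinitesimally rigid body-bar frameworks with symmetry group
$\mathbb{Z}/2\times\dots\times\mathbb{Z}/2$,
and Bernstein~\cite{Ber} treated plane frameworks symmetric under rotations and translations.
Recently, Cruickshank, Kir\'aly, Schulze and Tanigawa~\cite{CKST}
characterized the global rigidity of symmetric body-bar frameworks.
Their criterion can be checked by means of the count for local rigidity.
We know of no proof of the general rank formula other than the one in~\cite{Tan}.

The two ideas we use are classical.
The count in Theorem~\ref{thm:poly} is the familiar fact that the sections of a local system
on a connected space correspond to the vectors fixed by its monodromy.
This point of view on group-labeled graphs is developed by Gao, Brodzki and Mukherjee~\cite{GBM},
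and Vermant~\cite{Ver} treats infinitesimal motions as sections of sheaves on graphs.
The passage to Theorem~\ref{thm:rank} is an instance of the formula of Lov\'asz~\cite{Lov}
for generic points of flats (see also \cite[\S1.4]{RW}),
which is closely related to the theorem of Rado~\cite{Rad}.
We prove this passage directly, but the step (\ref{eq:key}) below is a dual form of
Lov\'asz's condition of general position,
and the use of indeterminates in such problems goes back at least to Edmonds~\cite{Edm}.
The division into a polymatroid statement and a matroid statement is Tanigawa's.
What we add is the observation that, in terms of the equations above,
both statements can be read off without any preparation.

\subsection{Organization}

Definitions concerning gain graphs are collected in \S\ref{sec:gain}.
In \S\ref{sec:main} we define the matroid, and the complete proof occupies \S\ref{subsec:proof}.
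In \S\ref{sec:app}, which is not needed for the main theorems,
we apply the same argument to decomposable $k$-vectors and to generalized lift matroids.

\subsection{Notations}

Graphs are finite, and loops and parallel edges are allowed.
We write $e=(i,j)$ if $e$ is directed from $i$ to $j$.
For an edge set $F$, let $V(F)$ be the set of ends of its edges,
let $C(F)$ be the family of edge sets of the components of $(V(F),F)$, and let $c(F)=|C(F)|$.
Results of~\cite{Tan} are numbered as in the arXiv version.

Throughout, $\dF\subseteq\dK$ are fields of any characteristic.
We use two consequences of Gaussian elimination.
The rank of a family of vectors does not change when the field is extended.
Also, if a homogeneous linear system over $\dK$ has its coefficients in a subfield,
then its solution space has a basis whose entries lie in that subfield.

\section{Fundamentals on Gain Graphs}
\label{sec:gain}

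Let $G=(V,E)$ be a directed graph, $\Gamma$ a group, and $\psi\colon E\to\Gamma$ a map.
The pair $(G,\psi)$ is a {\em $\Gamma$-gain graph}.
A walk may cross each edge, including a loop, in either direction.
If a walk $W$ crosses $e_1,\dots,e_\ell$ in this order, its {\em gain} is
\[
 \psi(W)=\psi(e_1)^{\pm1}\cdots\psi(e_\ell)^{\pm1},
\]
with exponent $+1$ for a forward crossing and $-1$ for a backward one.
A walk with no edges has the identity as its gain.
For a connected edge set $X$ and $v\in V(X)$,
let $\langle X\rangle_v$ be the set of gains of the closed walks in $X$ that start at $v$.

\section{Matroids Defined by Group Representations}
\label{sec:main}

\subsection{The linear matroid and the count}
\label{subsec:def}

Fix a $\Gamma$-gain graph $(G=(V,E),\psi)$ and a representation $\rho\colon\Gamma\to GL(\dF^d)$.
For $e=(i,j)$, let $B_e$ be the $d|V|\times d$ matrix that has one $d\times d$ block for each vertex:
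the block at $j$ is $I_d$, the block at $i$ is $-\rho(\psi(e))$, and the other blocks are zero.
If $i=j$, the two blocks are added.
Thus every row vector $m=(m(v))_{v\in V}$ with $m(v)\in\dK^{1\times d}$ satisfies
\begin{equation}
\label{eq:mB}
 mB_e=m(j)-m(i)\rho(\psi(e)).
\end{equation}
Let $A_e\subseteq(\dF^d)^V$ be the column space of $B_e$.

Take column vectors $\alpha_e\in\dK^d$ $(e\in E)$ whose $d|E|$ entries are
algebraically independent over $\dF$, and put
\[
 x_e=B_e\alpha_e .
\]
The linear matroid of the family $(x_e)_{e\in E}$ over $\dK$ is $\mathbf{D}_\rho(G,\psi)$.
These $A_e$ and $x_e$ are the spaces and vectors of \cite[\S5.2]{Tan}.
Let $\dK_e$ be the field generated over $\dF$ by the entries of all $\alpha_{e'}$ with $e'\neq e$.
We use algebraic independence only through the following consequence.
\begin{equation}
\label{eq:G}
\text{For each $e$, the $d$ entries of $\alpha_e$ are linearly independent over $\dK_e$.}
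\tag{G}
\end{equation}

For $S\subseteq\Gamma$ and $F\subseteq E$, define
\begin{align*}
 d_\rho(S)&=\dim_{\dF}\sum_{\gamma\in S}{\rm image}(I_d-\rho(\gamma)),\\
 f_\rho(F)&=d|V(F)|-dc(F)+\sum_{X\in C(F)}d_\rho(\langle X\rangle_{v_X}),
\end{align*}
where $v_X$ is any vertex of $X$.
The first theorem holds for every choice of the vertices $v_X$,
so it also shows that the choice is immaterial.

\subsection{Combinatorial characterization}
\label{subsec:proof}

For $F\subseteq E$ we compare two spaces of row vectors over $\dK$:
\begin{align*}
 P(F)&=\{m\mid mB_e=0 \text{ for all } e\in F\},\\
 N(F)&=\{m\mid mB_e\alpha_e=0 \text{ for all } e\in F\}.
\end{align*}
The codimension of $P(F)$ is $\dim_{\dF}\sum_{e\in F}A_e$.
The codimension of $N(F)$ is the rank $r(F)$ of the family $(x_e)_{e\in F}$.

\begin{theorem}[Tanigawa {\cite[Theorem~5.3]{Tan}}]
\label{thm:poly}
For every $F\subseteq E$, we have $\dim_{\dF}\sum_{e\in F}A_e=f_\rho(F)$.
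\end{theorem}

\begin{proof}
We compute $\dim P(F)$.
The vertices outside $V(F)$ are unconstrained, and different components involve different unknowns.
So consider one component $X\in C(F)$, and put $v=v_X$.

By (\ref{eq:mB}), the equations of $X$ give $m(w)=m(v)\rho(\psi(W))$
for every walk $W$ in $X$ from $v$ to $w$.
Hence a solution on $V(X)$ is determined by $a=m(v)$, and
\begin{equation}
\label{eq:fixed}
 a\,(I_d-\rho(\gamma))=0\qquad\text{for all }\gamma\in\langle X\rangle_v .
\end{equation}
Conversely, let $a$ satisfy (\ref{eq:fixed}).
For each $w\in V(X)$, choose a walk in $X$ from $v$ to $w$,
call its gain $g_w$, and set $m(w)=a\rho(g_w)$.
Then $m(v)=a$, because $g_v\in\langle X\rangle_v$.
For $e=(i,j)\in X$ we have $g_i\psi(e)g_j^{-1}\in\langle X\rangle_v$,
so $a\rho(g_i)\rho(\psi(e))=a\rho(g_j)$, which says that $mB_e=0$.

The solutions of (\ref{eq:fixed}) form a space of dimension $d-d_\rho(\langle X\rangle_v)$.
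Therefore
\[
 \dim P(F)=d|V\setminus V(F)|+\sum_{X\in C(F)}\bigl(d-d_\rho(\langle X\rangle_{v_X})\bigr)
 =d|V|-f_\rho(F).\qedhere
\]
\end{proof}

\begin{theorem}[Tanigawa {\cite[Theorem~5.4]{Tan}}]
\label{thm:rank}
The rank of $F\subseteq E$ in $\mathbf{D}_\rho(G,\psi)$ is
\[
 r(F)=\min\{|F\setminus X|+f_\rho(X)\mid X\subseteq F\}.
\]
The same formula holds whenever the vectors $\alpha_e$ satisfy {\rm (\ref{eq:G})}.
\end{theorem}

\begin{proof}
For every $X\subseteq F$ we have $P(X)\subseteq N(X)$, so Theorem~\ref{thm:poly} gives
\[
 r(F)\le |F\setminus X|+r(X)\le |F\setminus X|+f_\rho(X).
\]
The first inequality is an equality for $X=F$.
Let $X$ be a minimal set for which it is an equality.
It remains to show that $N(X)\subseteq P(X)$, since then the second is an equality too.

Let $e\in X$.
If $r(X\setminus\{e\})=r(X)-1$, then $X\setminus\{e\}$ would contradict minimality.
Hence $r(X\setminus\{e\})=r(X)$, and so $N(X)=N(X\setminus\{e\})$.
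The equations of $X\setminus\{e\}$ have coefficients in $\dK_e$,
so $N(X)$ has a basis with entries in $\dK_e$.
For $m$ in this basis, the row vector $mB_e$ has entries in $\dK_e$, and (\ref{eq:G}) gives
\begin{equation}
\label{eq:key}
 (mB_e)\,\alpha_e=0\quad\Longrightarrow\quad mB_e=0 .
\end{equation}
Thus $mB_e=0$ for all $m\in N(X)$.
As $e\in X$ was arbitrary, $N(X)\subseteq P(X)$.
\end{proof}

\begin{corollary}
\label{cor:count}
The function $f_\rho$ is normalized, monotone and submodular,
and $\mathbf{D}_\rho(G,\psi)$ is the matroid induced by it.
That is, $F$ is independent if and only if $|X|\le f_\rho(X)$ for all $X\subseteq F$.
\end{corollary}

\begin{proof}
The dimension of a sum of subspaces has these three properties, so Theorem~\ref{thm:poly}
gives the first claim.
The minimum in Theorem~\ref{thm:rank} equals $|F|$ exactly when
$|X|\le f_\rho(X)$ for all $X\subseteq F$.
\end{proof}

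\begin{remark}
Theorem~4.1 of~\cite{Tan} proves submodularity for a wider class of counts,
which need not come from a representation.
We neither use nor reprove that more general statement.
\end{remark}

\section{Applications}
\label{sec:app}

\subsection{Decomposable $k$-vectors}

A bar of a body-bar framework is described by a decomposable $2$-vector,
whose coordinates are subject to the Pl\"ucker relations.
For this reason \cite[Theorem~7.1]{Tan} needs a further argument,
based on the irreducibility of the Grassmannian.
Condition (\ref{eq:G}) allows nonlinear relations, so Theorem~\ref{thm:rank} applies as it stands.

Let $1\le k\le d$, and let $\rho^{(k)}$ be the representation of $\Gamma$ on
$\bigwedge^k\dF^d$ induced by $\rho$.

\begin{corollary}
\label{cor:wedge}
Let $p_{e,1},\dots,p_{e,k}\in\dK^d$ $(e\in E)$ be vectors whose entries, taken together,
are algebraically independent over $\dF$.
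Form $B_e$ from $\rho^{(k)}$, and put $\alpha_e=p_{e,1}\wedge\dots\wedge p_{e,k}$.
Then $(B_e\alpha_e)_{e\in E}$ represents the matroid induced by $f_{\rho^{(k)}}$.
\end{corollary}

\begin{proof}
The entries of $\alpha_e$ are the $k\times k$ minors of the matrix $(p_{e,1},\dots,p_{e,k})$,
whose entries are algebraically independent over $\dK_e$.
These minors are nonzero polynomials, and no two have a monomial in common.
Hence (\ref{eq:G}) holds, and Theorem~\ref{thm:rank} applies to $\rho^{(k)}$.
\end{proof}

The proof also works for a bar with generic endpoints $q$ and $q'$, where
$\alpha_e=(q,1)\wedge(q',1)$.
The entries are then $q_aq'_b-q_bq'_a$ $(a<b)$ and $q_a-q'_a$,
and again no two share a monomial.

\subsection{Generalized lift matroids}

Let $\Gamma$ be an additive subgroup of $\dF^t$, and let
$b\colon\dF^d\times\dF^t\to\dF^k$ be bilinear.
Write $\tau(\gamma)$ for the $k\times d$ matrix of the map $\alpha\mapsto b(\alpha,\gamma)$.
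For $e=(i,j)$, we now take $B_e$ to be the $(d|V|+k)\times d$ matrix defined by
\[
 (m,s)B_e=m(i)-m(j)-s\,\tau(\psi(e))\qquad (s\in\dK^{1\times k}).
\]
Its column space $L_e$ is the space assigned to $e$ in \cite[\S8.3]{Tan}.
Let $\llangle F\rrangle$ be the group generated by the gains of all closed walks in $F$, and put
\[
 \mu_b(F)=\dim_{\dF}\sum_{\gamma\in\llangle F\rrangle}{\rm image}\,\tau(\gamma),\qquad
 f_b(F)=d|V(F)|-dc(F)+\mu_b(F).
\]

\begin{theorem}[cf.\ {\cite[Theorem~8.4 and Corollary~8.5]{Tan}}]
For every $F\subseteq E$, we have $\dim_{\dF}\sum_{e\in F}L_e=f_b(F)$.
If the vectors $\alpha_e$ satisfy {\rm (\ref{eq:G})}, then $(B_e\alpha_e)_{e\in F}$ has rank
$\min\{|F\setminus X|+f_b(X)\mid X\subseteq F\}$.
\end{theorem}

\begin{proof}
Suppose that $(m,s)B_e=0$ for all $e\in F$.
Since $\tau$ is additive, $m(w)=m(v)-s\,\tau(\psi(W))$ for every walk $W$ in $F$ from $v$ to $w$.
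Hence $s\,\tau(\gamma)=0$ for all $\gamma\in\llangle F\rrangle$,
and $m$ is determined on each component $X$ by $s$ and $a_X=m(v_X)$.

Conversely, take any such $s$ and any row vectors $a_X$.
With $g_w$ as in the proof of Theorem~\ref{thm:poly},
set $m(w)=a_X-s\,\tau(g_w)$ for $w\in V(X)$.
Then $m(v_X)=a_X$, and for $e=(i,j)\in X$ we get
$(m,s)B_e=-s\,\tau(g_i+\psi(e)-g_j)=0$.
So the solution space has dimension
\[
 d|V\setminus V(F)|+dc(F)+k-\mu_b(F)=d|V|+k-f_b(F),
\]
which proves the first claim.
The proof of Theorem~\ref{thm:rank} uses only (\ref{eq:G}), the codimension of $P(X)$,
and the fact that each $B_e$ has entries in $\dF$.
It therefore gives the second claim, with $f_b$ in place of $f_\rho$.
\end{proof}

\end{document}
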